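\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Generic forms and exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hochster and Laksov, generic forms of degree $d\geq 2$ in a polynomial ring generate as much as possible in degree $d+1$. In an exterior algebra this fails for two quadrics in five variables, and Fr\"oberg and Lundqvist asked whether there are other exceptions. We determine all the exceptions, in every degree and every characteristic. We also prove that any number of generic forms of degrees at least $d$ in $n\geq 16d$ exterior variables have the expected Hilbert function in all degrees below $2d$.
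\end{abstract}

\maketitle

\section{Generic forms and exterior algebras}

Let $V$ be a vector space of dimension $n$ over an infinite field $K$, and let $E=\bigoplus_i E_i$ be its exterior algebra. We write $N_i=\dim E_i=\binom ni$. Let $I$ be the ideal generated by forms $f_1,\dots,f_t$ of positive degrees $d_1,\dots,d_t$. Its component $I_m$ is the image of the map
\[
\mu_f:\bigoplus_{i=1}^t E_{m-d_i}\longrightarrow E_m,\qquad (g_1,\dots,g_t)\longmapsto \sum_i g_if_i ,
\]
and therefore
\begin{equation}\label{expected}
\dim (E/I)_m\geq \max\Big\{0,\ N_m-\sum_{i=1}^t N_{m-d_i}\Big\}.
\end{equation}
We say that generic forms of the given degrees have \emph{maximal rank in degree $m$} if equality holds for $f=(f_1,\dots,f_t)$ in a non-empty Zariski open set. The relations $f_if_j=\pm f_jf_i$ have degree at least $2\min d_i$, so it is below this degree that one expects maximal rank.

For a polynomial ring this expectation is part of Fr\"oberg's conjecture \cite{F}. Hochster and Laksov \cite{HL} proved it for forms of degree $d\geq 2$ and $m=d+1$; see \cite{Au,BDL,N} for higher degrees. In the exterior algebra, Moreno-Soc\'{\i}as and Snellman \cite{MS} treated one form of even degree. It is known, however, that two generic quadrics in five exterior variables do not have maximal rank in degree $3$; see \cite{CLN,FLo} for ideals of generic quadrics. Fr\"oberg and Lundqvist \cite[Question 5.2]{FL} asked whether this is the only exception to the exterior analogue of the Hochster--Laksov theorem. The case of quadrics was recently treated by Deng \cite[Corollary 9.3]{D}.

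We answer the question for forms of every degree. There is no further exception in even degree. In odd degree there is only the familiar one caused by alternating matrices of odd size.

\begin{theorem}\label{next}
Let $d\geq 2$ and $t\geq 1$. Then $t$ generic forms of degree $d$ in $E$ have maximal rank in degree $d+1$, with exactly the following exceptions:
\begin{enumerate}
\item[(a)] $n=5$, $d=2$ and $t=2$;
\item[(b)] $n=d+2$, $d$ is odd and $t=1$.
\end{enumerate}
In these cases the kernel and the cokernel of $\mu_f$ both have dimension $1$.
\end{theorem}

The second theorem reaches higher degrees and allows the $d_i$ to be different. It places no condition on the number of forms.

\begin{theorem}\label{main}
Assume that
\[
15\,N_{m-d_i}\leq \min\{N_{d_i},N_m\}
\]
for every $i$ with $d_i<m$. Then generic forms of degrees $d_1,\dots,d_t$ in $E$ have maximal rank in degree $m$.
\end{theorem}

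\begin{corollary}\label{range}
For generic forms, equality holds in \eqref{expected} in each of the following cases:
\begin{enumerate}
\item[(a)] $d_i\geq d$ for all $i$, $n\geq 16d$ and $m<2d$;
\item[(b)] $d_i=d$ for all $i$, $t\geq 16$ and $m\leq 2d-4$, with $n$ arbitrary.
\end{enumerate}
\end{corollary}

The proofs compare lower and upper bounds for the dimensions of the varieties swept out by the kernel and by the dual of the cokernel of $\mu_f$ as $f$ varies. Since $K$ is infinite, the generic rank of $\mu_f$ does not change under field extension, and we take $K$ algebraically closed. We identify $E_n$ with $K$, so that multiplication $E_i\times E_{n-i}\to K$ is a perfect pairing. For non-negative integers $a,b,e$ one has
\begin{equation}\label{ratio}
\frac{N_b}{N_a}=\prod_{k=a+1}^{b}\Big(1+\frac ek\Big)\qquad\text{if } a\leq b \text{ and } a+b+e=n .
\end{equation}

The first lemma is the standard description of the tangent space to a rank locus. For linear spaces of matrices it goes back to Flanders \cite{Fl}.

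\begin{lemma}\label{tangent}
Let $M,P,Q$ be finite dimensional vector spaces, and let $\xi\mapsto b_\xi$ be a linear map from $M$ to the space of bilinear forms on $P\times Q$. Let $Z\subseteq M$ be a closed subvariety, and let $\xi\in Z$ be a point where the rank of $b_\xi$ attains its maximum on $Z$. Denote by $P_0\subseteq P$ and $Q_0\subseteq Q$ the two kernels of $b_\xi$. Then $b_\eta(P_0,Q_0)=0$ for every $\eta$ in the Zariski tangent space $T_\xi Z$.
\end{lemma}

\begin{proof}
Choose bases in which the matrix of $b_\xi$ has an $r\times r$ identity block in its upper left corner and zeros elsewhere. Each $(r+1)$-minor containing this block vanishes on $Z$. Its derivative at $\xi$ in the direction $\eta$ is the corresponding entry of the lower right block of $b_\eta$.
\end{proof}

In our applications this bounds $\dim Z$ by the codimension of a product of two subspaces of $E$. For a subspace $A\subseteq E_p$ put $\delta(A)=1-\dim A/N_p$. We estimate products by passing to initial monomials, as in \cite{AHH}, and then using an eigenvalue argument of the kind introduced by Tanner \cite{Ta}.

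\begin{lemma}\label{product}
Let $p,q\geq 1$ with $p+q\leq n$. Let $A\subseteq E_p$ and $B\subseteq E_q$ be subspaces, and let $AB\subseteq E_{p+q}$ be the span of their products. Put
\[
x=\delta(A),\qquad y=\delta(B),\qquad \lambda=\frac{p\,(n-p-q)}{(p+q)(n-p)} .
\]
Then
\[
\delta(AB)\leq x+y\qquad\text{and}\qquad \delta(AB)\leq x-(1-\lambda)x(1-x)+2y .
\]
\end{lemma}

\begin{proof}
Fix a basis of $V$, identify monomials with subsets of $\{1,\dots,n\}$, and order them lexicographically. Let $\mathcal A$ and $\mathcal B$ be the sets of initial monomials of the non-zero elements of $A$ and $B$. They have $\dim A$ and $\dim B$ elements. The union of a member of $\mathcal A$ and a disjoint member of $\mathcal B$ is the initial monomial of an element of $AB$. Call a $(p+q)$-set \emph{bad} if it is not such a union. Then $\delta(AB)$ is at most the proportion of bad sets.

For a $(p+q)$-set $S$, let $u(S)$ be the proportion of its $p$-subsets that are not in $\mathcal A$, and let $v(S)$ be the proportion of its $q$-subsets that are not in $\mathcal B$. Writing $\av$ for the average over all sets of a given size, we have $\av u=x$ and $\av v=y$. If $S$ is bad then $u(S)+v(S)\geq 1$, which gives the first inequality. For bad $S$ we also have $1-u(S)^2\leq 2(1-u(S))\leq 2v(S)$. Hence
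\[
\delta(AB)\leq \av u^2+2y ,
\]
and it remains to show that $\av u^2\leq x^2+\lambda x(1-x)$.

Let $1\leq k<n$. For a real function $w$ on $k$-sets, let $Tw$ be the function on $(k+1)$-sets obtained by averaging $w$ over $k$-subsets. Thus $(k+1)T$ is the inclusion matrix $W$, and $W^{\mathsf T}W$ is $n-k$ times the identity plus the adjacency matrix of the Johnson graph $J(n,k)$. The eigenvalues of this graph are $(k-i)(n-k-i)-i$ for $0\leq i\leq\min\{k,n-k\}$, and the eigenspace for $i=0$ consists of the constants \cite[Theorem 9.1.2]{BCN}. So on the functions of average zero the largest eigenvalue of $W^{\mathsf T}W$ is $k(n-k-1)$. It follows that if $\av w=0$, then $\av Tw=0$ and
\[
\av (Tw)^2\leq \frac{k(n-k-1)}{(k+1)(n-k)}\,\av w^2 .
\]
The product of these factors for $k=p,\dots,p+q-1$ is $\lambda$. Now let $w+x$ be the indicator function of the $p$-sets outside $\mathcal A$. Then $\av w=0$, $\av w^2=x(1-x)$ and $T^qw=u-x$. This gives $\av u^2-x^2\leq\lambda x(1-x)$, as required.
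\end{proof}

We now fix the notation for the proofs. There is nothing to prove if $m>n$. Forms of degree greater than $m$ play no role, and adding generic forms of degree $m$ preserves maximal rank. So we assume that $t\geq 1$ and $d_i<m\leq n$ for all $i$, and we put
\[
l=n-m,\qquad j_i=m-d_i,\qquad N=N_m=N_l,\qquad D=\sum_i N_{j_i}.
\]
Note that $j_i+d_i+l=n$. Let $F=\bigoplus_i E_{d_i}$, and let $U\subseteq F$ be the open set on which the rank of $\mu_f$ is largest. The orthogonal of the image of $\mu_f$ is
\[
C_f=\{\varphi\in E_l : f_i\varphi=0 \text{ for all } i\}.
\]
For $f\in U$ put $\kappa=\dim\ker\mu_f$ and $c=\dim C_f$. Then
\begin{equation}\label{index}
\kappa-c=D-N ,
\end{equation}
and maximal rank fails if and only if $\kappa>0$ and $c>0$.

The triples $(f,g,\varphi)$ with $f\in U$, $g\in\ker\mu_f$ and $\varphi\in C_f$ form a vector bundle over $U$, which is an irreducible variety. Let
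\[
Y\subseteq\bigoplus_i E_{j_i}\qquad\text{and}\qquad Z\subseteq E_l
\]
be the closures of its images under the projections to $g$ and to $\varphi$. For a triple $(f,g,\varphi)$ we set
\[
A_i=\{a\in E_{j_i}: a\varphi=0\},\quad B_i=\{b\in E_{d_i}: b\varphi=0\},\quad r=\dim\sum_i g_iE_{d_i}.
\]
The spaces $A_i$ and $B_i$ are the two kernels of the bilinear form $(a,b)\mapsto ab\varphi$, so they have the same codimension, which we call $h_i$. Unless stated otherwise the triple is general. Part (b) of the next lemma is the exterior counterpart of the tangent space bound for catalecticant varieties in \cite{IK}.

\begin{lemma}\label{count}
With this notation:
\begin{enumerate}
\item[(a)] $\dim Z\geq c+\sum_i h_i$ and $\dim Y\geq\kappa+r$.
\item[(b)] $\dim Z\leq N-\dim\sum_i A_iB_i$.
\item[(c)] For every triple, general or not, $g_i\in A_i$ for all $i$.
\item[(d)] If $\kappa,c>0$ and $x=\min_i h_i/N_{j_i}$, then $\dim Z>xN$.
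\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pairs $(f,\varphi)$ form an irreducible variety of dimension $\dim F+c$ which dominates $Z$. The fibre over $\varphi$ lies in $\bigoplus_i B_i$, a space of dimension $\dim F-\sum_i h_i$. Likewise the pairs $(f,g)$ form an irreducible variety of dimension $\dim F+\kappa$ which dominates $Y$, and the fibre over $g$ lies in a subspace of $F$ of codimension $r$.

(b) By Lemma \ref{tangent}, the space $T_\varphi Z\subseteq E_l$ is orthogonal to each $A_iB_i\subseteq E_m$.

(c) Apply Lemma \ref{tangent} to the whole space $F$ at the point $f\in U$, with the bilinear form $(g,\varphi)\mapsto\sum_i g_if_i\varphi$. It gives $\sum_i g_if'_i\varphi=0$ for every $f'\in F$. Hence $g_i\varphi=0$ for all $i$.

(d) By \eqref{index} we have $c>\max\{0,N-D\}\geq x(N-D)$. Also $\sum_i h_i\geq xD$. Now use (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{next}]
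Here $m=d+1$ and $j_i=1$. All the $A_i$ are equal to one subspace $A\subseteq V$, of dimension $n-h$ say. Suppose that $\kappa,c>0$. Then $\varphi\neq 0$. Since $A\varphi=0$, the form $\varphi$ is the product of a basis of $A$ and of an element of degree $l-(n-h)=h-d-1$ in the exterior algebra of $V/A$. Thus $h\geq d+1$. Letting $A$ vary in its Grassmannian and using Lemma \ref{count}(d), we obtain
\begin{equation}\label{support}
\frac hn\binom n{d+1}<\dim Z\leq h(n-h)+\binom h{d+1}.
\end{equation}
In particular $h<n$. Multiplication by $(d+1)/h$ gives
\[
(d+1)(n-h)>\binom{n-1}d-\binom{h-1}d=\sum_{k=h-1}^{n-2}\binom k{d-1}.
\]
The sum has $n-h$ terms, so their average is less than $d+1$. The term with $k=d$ equals $d$. A term with $k>d$ is at least $d+1$, with equality only for $d=2$, $k=3$. Therefore $h=d+1$, and either $n=d+2$ or $(n,d)=(5,2)$.

Let $n=d+2$. The rule $(a,b)\mapsto abf_i$ identifies $f_i$ with a generic alternating form on $V$, and $C_f$ is the common kernel of these forms. The kernel of one such form is zero for even $n$ and a generic line for odd $n$. So $c=0$ unless $t=1$ and $n$ is odd. In that case $c=1$ and $D=N=n$, whence $\kappa=1$.

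Let $(n,d)=(5,2)$. If $\kappa,c>0$, then Lemma \ref{count}(a) and \eqref{support} give $3t+c\leq 7$, while $c=10-5t+\kappa$. This forces $t=2$ and $c=\kappa=1$. For completeness we recall why this case is indeed exceptional. Regard $f_1,f_2$ as alternating forms on $V^*$, and choose non-zero vectors in the kernels of $f_1$, $f_2$ and $f_1+f_2$. Any two of these vectors are orthogonal for two of the three forms, hence for both $f_1$ and $f_2$. For generic $f$ the three kernels are independent lines, because this is an open condition and it holds for
\[
f_1=e_1e_3+e_2e_4,\qquad f_2=e_1e_4+e_2e_5 .
\]
So $f_1$ and $f_2$ vanish on a $3$-dimensional subspace of $V^*$. Every element of $I_3$ vanishes on it too. Hence $c>0$, and $\kappa=c$ because $D=N=10$.
\end{proof}

For Theorem \ref{main} we also need upper bounds for $Y$ and for its projections.

\begin{lemma}\label{tuples}
Assume that $l\geq 1$, and that $j_i\leq d_i$ and $N_{j_i}\leq\rho N_{d_i}$ for all $i$, where $\rho>0$. Let $P\subseteq\{1,\dots,t\}$ and $\beta=\sum_{i\in P}N_{j_i}/N$. Let $Y'\subseteq\bigoplus_{i\in P}E_{j_i}$ be an irreducible closed subvariety, and let $s$ be the maximum of $\dim\sum_{i\in P}g_iE_{d_i}$ over $g\in Y'$. Then
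\[
\dim Y'\leq s(\beta+\rho)\qquad\text{and}\qquad \dim Y'\leq s\Big(\beta\,\frac{1+s/N}2+2\rho\Big).
\]
\end{lemma}

\begin{proof}
Choose $g\in Y'$ at which the maximum is attained. The bilinear form
\[
\Big(\bigoplus_{i\in P}E_{d_i}\Big)\times E_l\longrightarrow K,\qquad (b,\psi)\longmapsto\sum_{i\in P}g_ib_i\psi
\]
has rank $s$, so its kernels $S\subseteq\bigoplus_{i\in P}E_{d_i}$ and $\Psi\subseteq E_l$ have codimension $s$. By Lemma \ref{tangent}, the space $T_gY'$ is orthogonal to $S\Psi\subseteq\bigoplus_{i\in P}E_{n-j_i}$. Hence $\dim Y'\leq\codim S\Psi$.

For $i\in P$, let $S_i\subseteq E_{d_i}$ consist of the $i$-th components of those elements of $S$ whose earlier components are zero. Then $\sum_i\codim S_i=s$. The same filtration applied to $S\Psi$ shows that $\dim S\Psi\geq\sum_i\dim \Psi S_i$. Therefore
\[
\dim Y'\leq\sum_{i\in P}N_{j_i}\,\delta(\Psi S_i),\qquad\text{and}\qquad \sum_{i\in P}N_{j_i}\,\delta(S_i)\leq\rho s .
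\]
Now apply Lemma \ref{product} to $\Psi$ and $S_i$. Here $x=s/N$ and
\[
\lambda=\frac{l\,j_i}{(l+d_i)(j_i+d_i)}\leq\frac12 .
\]
So $\delta(\Psi S_i)$ is at most $x+\delta(S_i)$, and also at most $x(1+x)/2+2\delta(S_i)$. Summing over $i$ gives the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\rho=1/15$. The hypothesis says that $N_{j_i}\leq\rho N_{d_i}$ and $N_{j_i}\leq\rho N$. It implies that $l\geq 1$ and, by \eqref{ratio}, that $j_i<d_i$. So Lemma \ref{tuples} applies. If $D\geq N$, it suffices to prove surjectivity for a minimal subfamily of the forms that still satisfies $D\geq N$. Thus in every case we may assume that
\[
D\leq\tfrac{16}{15}N .
\]
Suppose that $\kappa,c>0$. We show in turn that $\sum_i A_iB_i$ is small, that $Y$ is large, and that these two facts are incompatible.

Choose $i$ such that $x=h_i/N_{j_i}$ is minimal. Then $\delta(A_i)=x$ and $\delta(B_i)\leq\rho x$. By parts (b) and (d) of Lemma \ref{count}, and by Lemma \ref{product}, in which again $\lambda\leq 1/2$, we have
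\[
x<\frac{\dim Z}N\leq\delta(A_iB_i)\leq x-\frac{x(1-x)}2+2\rho x .
\]
Hence $x>0$ and $1-x<4\rho$. Using Lemma \ref{count}(b) once more, we get
\begin{equation}\label{small}
\dim\sum_i A_iB_i\leq N-\dim Z<(1-x)N<4\rho N .
\end{equation}

Next put $\theta=\max\{1,D/N\}$. By \eqref{index} we have $\kappa>(\theta-1)N\geq(\theta-1)r$. Lemma \ref{count}(a) and the second bound of Lemma \ref{tuples} now give
\[
\theta r<\dim Y\leq\theta r\Big(\frac{1+r/N}2+2\rho\Big).
\]
Hence $r>0$ and $r/N>1-4\rho$, so that
\begin{equation}\label{large}
\dim Y>(1-4\rho)N=\tfrac{165}{225}N .
\end{equation}

Finally, give the index $i$ the weight $N_{j_i}/N\leq\rho$. Distribute the indices one at a time among eight sets $P_1,\dots,P_8$, always adding to a set of least total weight. The final weights $\beta_1,\dots,\beta_8$ satisfy
\[
\sum_k\beta_k\leq\frac{16}{15},\qquad \beta_k\leq\frac18\cdot\frac{16}{15}+\frac1{15}=\frac15 .
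\]
Let $Y_k$ be the closure of the projection of $Y$ to $\bigoplus_{i\in P_k}E_{j_i}$. By Lemma \ref{count}(c) we have $g_iB_i\subseteq A_iB_i$, and $B_i$ has codimension $h_i\leq N_{j_i}$ in $E_{d_i}$. So \eqref{small} gives
\[
\dim\sum_{i\in P_k}g_iE_{d_i}\leq(4\rho+\beta_k)N .
\]
A general triple projects to a general point of $Y_k$, so this bounds the number $s$ of Lemma \ref{tuples} for $Y_k$. The first bound of that lemma yields
\[
\frac{\dim Y_k}N\leq(4\rho+\beta_k)(\beta_k+\rho)=4\rho^2+\beta_k(5\rho+\beta_k)\leq\frac4{225}+\frac8{15}\beta_k .
\]
Since $Y\subseteq Y_1\times\dots\times Y_8$, we conclude that
\[
\frac{\dim Y}N\leq\frac{32}{225}+\frac8{15}\cdot\frac{16}{15}=\frac{160}{225},
\]
which contradicts \eqref{large}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
As before we assume that $d_i<m\leq n$ for all $i$.

(a) We have $j_i<d\leq d_i<2d$ and $l>14d$. By \eqref{ratio}, $N\geq N_{d_i}$ and
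\[
\frac{N_{d_i}}{N_{j_i}}\geq 1+\frac l{j_i+1}>15 .
\]
So Theorem \ref{main} applies.

(b) Write $j=m-d\leq d-4$. If $l>d$, then \eqref{ratio} gives $N\geq N_d\geq 2^{d-j}N_j\geq 16N_j$, and Theorem \ref{main} applies. If $l\leq d$, then $N\leq N_d$, and the theorem applies unless $N<15N_j$. In this last case write $h$ for the common value of the $h_i$. Parts (a) and (b) of Lemma \ref{count} and the first inequality of Lemma \ref{product} give
\[
c+th\leq\dim Z\leq N\Big(\frac h{N_j}+\frac h{N_d}\Big)\leq 16h .
\]
As $t\geq 16$, we get $c=0$.
\end{proof}

\begin{remark}
The bound $m<2d$ in Corollary \ref{range}(a) cannot be improved. For $t\geq 2$ forms of degree $d$ the relation $f_1f_2=\pm f_2f_1$ makes \eqref{expected} strict in degree $2d$ whenever $tN_d\leq N_{2d}$.
\end{remark}

\begin{remark}
For $t\geq 16$ forms of the same degree $d$, Corollary \ref{range} leaves undecided below $2d$ only the three degrees $2d-3$, $2d-2$ and $2d-1$, and these only for $n<16d$. We have not tried to optimize the constants. Theorem \ref{next} shows that some hypothesis is needed in Theorem \ref{main}.
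\end{remark}

\section{Generic forms and principal ideals}

Let $f$ be one generic form of degree $d$. If $d$ is even and $K$ has characteristic $0$, then $f$ has maximal rank in every degree \cite{MS}. For odd $d$, Lundqvist and Nicklasson \cite{LN} gave a lower bound for the Hilbert series of $E/(f)$ and showed that it is attained in some cases. When $n=d+2j$, the map $E_j\to E_{j+d}$ given by $f$ has a square matrix, and Theorem \ref{main} says nothing about it. For even $j$ the matrix is symmetric, and the symmetry can replace the missing hypothesis.

\begin{proposition}\label{middle}
Assume that $K$ does not have characteristic $2$. Let $n=d+2j$, where $j\geq 2$ is even and $d\geq j+5$. Then for a generic form $f$ of degree $d$ one has
\[
\dim (E/(f))_m=\max\Big\{0,\ \binom nm-\binom n{m-d}\Big\}\qquad\text{for all } m .
\]
\end{proposition}

\begin{proof}
It is enough to show that multiplication by $f$ is bijective from $E_j$ to $E_{j+d}$. Indeed, surjectivity passes to higher degrees. Injectivity passes to lower degrees, since a non-zero form of degree less than $j$ has a non-zero multiple of degree $j$.

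We use the notation of Section 1 with $t=1$ and $m=j+d$, and we drop the index $i$. Then $l=j$ and $\ker\mu_f=C_f$. Suppose that $\kappa=c>0$, and put $x=h/N$. Lemma \ref{count}(c), applied to the triples $(f,\varphi,\varphi)$, shows that $\varphi^2=0$ on $Z$. As $j$ is even, a tangent vector $\eta\in T_\varphi Z$ satisfies $2\eta\varphi=0$. Thus $T_\varphi Z\subseteq A$, and Lemma \ref{count}(d) gives
\[
xN<\dim Z\leq(1-x)N .
\]
So $x<1/2$. On the other hand, Lemmas \ref{count} and \ref{product} give
\[
x<\delta(AB)\leq x-(1-\lambda)x(1-x)+2x\,\frac{N_j}{N_d},\qquad \lambda=\frac{j^2}{(j+d)^2}<\frac14 .
\]
Hence $N_j/N_d>3/16$. But \eqref{ratio} gives
\[
\frac{N_d}{N_j}\geq\prod_{k=1}^5\Big(1+\frac j{j+k}\Big)\geq\prod_{k=1}^5\Big(1+\frac 2{2+k}\Big)=6>\frac{16}3 ,
\]
a contradiction.
\end{proof}

In particular this determines the Hilbert series of $E/(f)$ for odd $d$ whenever $n\equiv d\pmod 4$ and $d+4\leq n\leq 3d-10$. The parity of $j$ matters. For odd $j$ the form $(a,b)\mapsto abf$ on $E_j$ is alternating, so it is degenerate whenever $\binom nj$ is odd; the case $j=1$ is exception (b) of Theorem \ref{next}. The equation $\varphi^2=0$ then holds identically, and our argument does not determine the rank of this form.

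\end{document}
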